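\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\infty}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}

\title[Asymptotic stability in $L^{3,q}$, one scale at a time]
{Asymptotic stability for the 3D Navier-Stokes equations in $L^{3,q}$,
one scale at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw and Wang proved that flows which are small in weak-$L^3$ are
asymptotically stable under small perturbations in $L^{3,q}$, $3\le q<\I$,
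and in the weak-$L^3$ closure of the test functions. We derive their theorem,
together with the well-posedness result behind it, from one elementary
inequality for the Duhamel term. A single contraction argument covers every
$q$, and both continuity and decay in $L^{3,q}$ follow by dominated
convergence. The same inequality shows that asymptotic stability in weak-$L^3$
itself fails around every small background flow.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{equation}\label{PNS}
\begin{cases}
\partial_t u-\Delta u+u\cdot\nabla u+u\cdot\nabla U+U\cdot\nabla u+\nabla p=0,\\
\nabla\cdot u=0,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
on $\R^3\times(0,\I)$. The background $U$ is a given divergence free field
which is small in the weak Lebesgue space $L^{3,\I}$, uniformly in time. It
need not solve any equation. When $U$ is a Navier-Stokes flow, for instance a
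Landau solution, \eqref{PNS} says that $U+u$ is a second flow driven by the
same force. Asymptotic stability of $U$ is then the statement that $u(t)\to0$
as $t\to\I$.

For perturbations of finite energy, this was proved for small Landau solutions
by Karch and Pilarczyk \cite{KP} and for more general backgrounds by Karch,
Pilarczyk and Schonbek \cite{KPS}; see \cite{BP} for domains with boundary.
Li, Zhang and Zhang \cite{LZZ} treated $L^3$ perturbations of Landau
solutions. Related results for steady backgrounds, in Lebesgue and Lorentz
norms, are in \cite{BBIS,Koba}. Bradshaw and Wang \cite{BW} allowed arbitrary
small time dependent backgrounds and perturbations in the Lorentz spaces
$L^{3,q}$, $q\ge3$, where $L^{3,3}=L^3$. Our purpose is to give a simpler
proof of their results.

We work with the integral form of \eqref{PNS},
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+B(u,u)+B(u,U)+B(U,u),\qquad
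B(v,w)(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\nabla\cdot(v\otimes w)(s)\,ds,
\end{equation}
where $\mathbb P$ is the Leray projector. A \emph{mild solution} is a field
which is bounded in $L^{3,\I}$ on bounded time intervals and satisfies
\eqref{mild} for every $t\ge0$. The norm $\|\cdot\|_{3,q}$ on $L^{3,q}$ is
fixed in Definition \ref{def.norm}. We begin with well-posedness.

\begin{theorem}[Global well-posedness]\label{thm.wp}
There is a universal $\e>0$ with the following property. Let $1\le q\le\I$,
and let $u_0\in L^{3,q}$ and $U$ be divergence free with
\[
\|u_0\|_{3,\I}\le\e,\qquad \sup_{t\ge0}\|U(t)\|_{3,\I}\le\e .
\]
Then there is exactly one mild solution $u$ with
$\sup_{t\ge0}\|u(t)\|_{3,\I}\le3\e$. It satisfies
\[
\sup_{t\ge0}\|u(t)\|_{3,q}\le2\|u_0\|_{3,q}
\]
and has the following continuity properties.
\begin{enumerate}
\item[(a)] If $q<\I$, then $u\in C([0,\I);L^{3,q})$, and $u$ is the only mild
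solution in this class.
\item[(b)] As $t\to0^+$, $u(t)\to u_0$ weakly-$*$ in
$L^{3,\I}=(L^{3/2,1})^*$. If $U$ belongs to $C((0,\I);L^{3,\I})$, then so
does $u$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{BW}; see Remark \ref{rem.constants}. It is
slightly stronger, since $q<3$ is allowed and $u_0$ has to be small only in
$L^{3,\I}$.

To prove it we write $\|f\|_{3,q}$ as the $L^q(dr/r)$ norm of a quantity
$[f]_r$ which measures $f$ on sets of volume $r^3$. For time dependent fields
we take the supremum in $t$ \emph{before} integrating in $r$. Lemma
\ref{lem.key} says that, when $w$ is bounded in $L^{3,\I}$, the scale $\si$ of
$v$ contributes to the scale $r$ of $B(v,w)$ with weight
$\min\{\si/r,r/\si\}$. This weight is integrable against $d\si/\si$, so the
Picard map contracts for all $q$ at once.

The main result is the following theorem, which for $q\ge3$ is due to Bradshaw
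and Wang \cite[Theorem 1.2]{BW}.

\begin{theorem}[Asymptotic stability]\label{thm.as}
Let $q$, $u_0$, $U$ and $u$ be as in Theorem \ref{thm.wp}. If $q=\I$, assume
also that $u_0$ lies in the closure of $C_c^\I$ in $L^{3,\I}$. Then
\[
\lim_{t\to\I}\|u(t)\|_{3,q}=0 .
\]
\end{theorem}

Lemma \ref{lem.key} gives decay in $L^{3,\I}$ in a few lines. The construction
of $u$ has already placed $\sup_t[u(t)]_r$ in $L^q(dr/r)$, so decay in
$L^{3,q}$ follows by dominated convergence.

For comparison, the proof in \cite{BW} builds $u$ in an infinite family of
Kato spaces after cutting $U$ at a time dependent height. It then splits the
data, applies the existence theorem three times, and uses weak-strong
uniqueness to bring in the $L^2$ theory of \cite{KPS}. None of these steps is
needed here, and neither is a linearized semigroup as in \cite{LZZ,Koba} or an
interpolation theorem. Apart from textbook real analysis, our only input is
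the pointwise bound for the Oseen kernel.

Several of the ideas have earlier sources. The case $q=\I$ of the bilinear
estimate \eqref{bilinear} is due to Meyer \cite{Meyer} and Yamazaki
\cite{Yam}. Lemma \ref{lem.key} refines their estimate scale by scale, in the
spirit of O'Neil's rearrangement bound for convolutions \cite{ONeil}. Putting
the time norm innermost is a device of Calder\'on \cite{Cal} in Lebesgue
spaces and of Chemin and Lerner \cite{CL} in Besov spaces. The $\limsup$
argument of Proposition \ref{prop.limsup} is that of Cannone and Karch
\cite[Theorem 2.2 and Corollary 4.1]{CK}, who compared two small Navier-Stokes
flows in $L^{3,\I}$. What we add is Lemma \ref{lem.key} and the space of
Definition \ref{def.X}, which make this weak-$L^3$ theory yield the whole
Lorentz scale. We assume none of the results just mentioned.

Finally, the extra hypothesis for $q=\I$ cannot be dropped. This was shown for
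Landau solutions in \cite[Theorem 1.3]{BW}. We also use scaling invariant
data, but we need no scaling property of $U$.

\begin{theorem}[No asymptotic stability in $L^{3,\I}$]\label{thm.no}
Let $U$ be as in Theorem \ref{thm.wp}. There are divergence free data $u_0$,
arbitrarily small in $L^{3,\I}$, whose solutions satisfy
$\liminf_{t\to\I}\|u(t)\|_{3,\I}>0$.
\end{theorem}

\medskip
\noindent\textbf{Organization:} Section \ref{sec.pre} introduces the norms.
The key inequality and Theorem \ref{thm.wp} are proved in Section
\ref{sec.fp}, and Theorems \ref{thm.as} and \ref{thm.no} in Section
\ref{sec.as}.

\section{Notation and preliminaries}\label{sec.pre}

Let $f^*$ denote the decreasing rearrangement of $|f|$. The facts about
rearrangements recalled here can be found in \cite[Chapters 2 and 4]{BS}.
Constants hidden in $\lesssim$ are universal.

\begin{definition}\label{def.norm}
For $f$ measurable on $\R^3$, $r>0$ and $1\le q\le\I$, set
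\[
[f]_r=\frac1{r^2}\sup_{|E|\le r^3}\int_E|f|\,dx
=\frac1{r^2}\int_0^{r^3}f^*(m)\,dm,
\qquad
\|f\|_{3,q}=\big\|[f]_r\big\|_{L^q((0,\I),\,dr/r)} .
\]
\end{definition}

This is the standard norm of $L^{3,q}$, written in the variable $r=m^{1/3}$.
By Hardy's inequality it lies between $1/3$ and $3/2$ times the quasinorm
$\|m^{1/3}f^*(m)\|_{L^q(dm/m)}$ used in \cite{BW}. Recall that $C_c^\I$ is
dense in $L^{3,q}$ for $q<\I$, and in $L^{3/2,1}$.

Each $[\,\cdot\,]_r$ is a translation invariant norm. Moreover, $[f]_r/r$ is
nonincreasing in $r$ and $r^2[f]_r$ is nondecreasing. These facts and
H\"older's inequality give
\begin{equation}\label{basic}
[k*f]_r\le\|k\|_{L^1}[f]_r,\qquad
[f]_r\le\max\Big\{\frac r\si,\frac{\si^2}{r^2}\Big\}[f]_\si,\qquad
[f]_r\le r^{1-3/p}\|f\|_{L^p}.
\end{equation}
Integrating $(\si/r)^q[f]_r^q\le[f]_\si^q$ over $(0,r)$ against $d\si/\si$, we
find
\begin{equation}\label{embed}
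\|f\|_{3,\I}\le q^{1/q}\|f\|_{3,q}\le2\|f\|_{3,q}.
\end{equation}

For products we use the Hardy-Littlewood inequality
$\int_E|f||g|\,dx\le\int_0^{|E|}f^*g^*\,dm$. Substituting $m=\si^3$ and using
$f^*(\si^3)\le[f]_\si/\si$ and $g^*(\si^3)\le\|g\|_{3,\I}/\si$, we obtain
\begin{equation}\label{product}
\int_E|f||g|\,dx\le3\|g\|_{3,\I}\int_0^r[f]_\si\,d\si
\qquad\text{whenever }|E|\le r^3 .
\end{equation}

The operator $e^{\tau\Delta}\mathbb P\nabla\cdot$ is convolution with a kernel
$K(\cdot,\tau)$ made of first derivatives of the Oseen tensor. It produces
divergence free fields and obeys the classical bound \cite[Chapter 11]{LR}
\begin{equation}\label{oseen}
|K(y,\tau)|\lesssim(|y|+\sqrt\tau)^{-4}.
\end{equation}
In particular, $\|K(\cdot,\tau)\|_{L^1}\lesssim\tau^{-1/2}$. All functions of
space and time, including $K$, are taken to be jointly measurable and are
extended by zero to negative times.\footnote{The formula
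$r^2[f]_r=\int_0^\I\min\{r^3,|\{|f|>\alpha\}|\}\,d\alpha$ shows that
$[v(t)]_r$ is measurable in $(t,r)$. The suprema taken below inherit the
middle inequality of \eqref{basic}, so they are continuous in $r$ when
finite.}

\begin{definition}\label{def.X}
For $1\le q\le\I$, let $X_q$ be the space of fields $v(x,t)$ for which
\[
\|v\|_{X_q}=\Big\|\sup_{t\ge0}\,[v(t)]_r\Big\|_{L^q(dr/r)}<\I .
\]
\end{definition}

Clearly $\sup_t\|v(t)\|_{3,q}\le\|v\|_{X_q}$, with equality when $q=\I$. The
heat kernel has mass one, so the first inequality in \eqref{basic} gives
\begin{equation}\label{heat}
\|e^{t\Delta}u_0\|_{X_q}\le\|u_0\|_{3,q}.
\end{equation}
By monotone convergence,
$\|\sum_n|v_n|\|_{X_q}\le\sum_n\|v_n\|_{X_q}$. Hence $X_q$ is complete.

\begin{remark}\label{rem.constants}
In the quasinorms and notation of \cite{BW}, Theorems \ref{thm.wp} and
\ref{thm.as} give Theorems 1.1 and 1.2 of that paper with $\e_1=2\e/3$,
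$\e_2=\e/9$ and $C=9$. For uniqueness, note that by \eqref{embed} a field whose
$L^{3,q}$ quasinorm is at most $C\e_2=\e$ has $\|\cdot\|_{3,\I}$ norm at most
$3\e$.
\end{remark}

\section{The fixed point argument}\label{sec.fp}

\subsection{The bilinear estimate}

Everything rests on the next inequality.

\begin{lemma}\label{lem.key}
Let $v,w\in X_\I$ and $t>0$, and put
\[
M(\si)=\sup_{\ell>0}\frac1\ell\int_{t-\ell}^t[v(s)]_\si\,ds .
\]
Then the integral defining $B(v,w)(x,t)$ converges absolutely for almost every
$x$, and
\begin{equation}\label{key}
[B(v,w)(t)]_r\lesssim\|w\|_{X_\I}
\int_0^\I\min\Big\{\frac\si r,\frac r\si\Big\}M(\si)\,\frac{d\si}\si
\qquad\text{for all }r>0 .
\end{equation}
The same holds with $B(w,v)$ in place of $B(v,w)$.
\end{lemma}

\begin{proof}
We may assume $\|w\|_{X_\I}=1$. Only $F=|v||w|$ will enter, so the order of
the arguments of $B$ is irrelevant. Let $Q_\rho$ be the cube of side $\rho$
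centered at the origin. If $\rho>2(|y|+\sqrt\tau)$, then $y\in Q_\rho$ and
$\tau<\rho^2$. Therefore \eqref{oseen} implies
\[
|K(y,\tau)|\lesssim\int_0^\I\chi_{Q_\rho}(y)\,\chi_{(0,\rho^2)}(\tau)\,
\frac{d\rho}{\rho^5}.
\]
For a set $E$ with $|E|\le r^3$, Tonelli's theorem now gives
\begin{align*}
J&:=\int_E\int_0^t\int_{\R^3}|K(y,t-s)|\,F(x-y,s)\,dy\,ds\,dx\\
&\lesssim\int_0^\I\int_{t-\rho^2}^t
\bigg(\iint_{E\times Q_\rho}F(x-y,s)\,dx\,dy\bigg)\,ds\,\frac{d\rho}{\rho^5}.
\end{align*}
Apply \eqref{product} to the $x$ integral if $\rho\le r$, and to the $y$
integral if $\rho>r$. The remaining variable contributes the volume of its
domain, so
\[
\iint_{E\times Q_\rho}F(x-y,s)\,dx\,dy
\le3\min\{r,\rho\}^3\int_0^{\max\{r,\rho\}}[v(s)]_\si\,d\si .
\]
Since $\int_{t-\rho^2}^t[v(s)]_\si\,ds\le\rho^2M(\si)$, we arrive at
\begin{align*}
\frac J{r^2}
&\lesssim\frac1{r^2}\int_0^\I\min\Big\{1,\frac r\rho\Big\}^3
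\int_0^{\max\{r,\rho\}}M(\si)\,d\si\,d\rho\\
&=\frac32\int_0^r\frac\si r\,M(\si)\,\frac{d\si}\si
+\frac12\int_r^\I\frac r\si\,M(\si)\,\frac{d\si}\si ,
\end{align*}
where the last line comes from integrating in $\rho$ first. This is finite
because $M\le\|v\|_{X_\I}$, which proves absolute convergence. The supremum
over $E$ gives \eqref{key}.
\end{proof}

The right side of \eqref{key} is a convolution on the multiplicative group
$(0,\I)$, and $\int_0^\I\min\{\si,1/\si\}\,d\si/\si=2$. By Young's inequality,
there is a universal $C_B$ such that, for $v,w\in X_\I$, $1\le q\le\I$ and
$0<R<t$,
\begin{align}
\|B(v,w)\|_{X_q}&\le C_B\|w\|_{X_\I}\|v\|_{X_q},\label{bilinear}\\
\|B(v,w)(t)\|_{3,\I}&\le C_B\|w\|_{X_\I}
\bigg(\sup_{R\le s\le t}\|v(s)\|_{3,\I}
+\frac1{t-R}\int_0^R\|v(s)\|_{3,\I}\,ds\bigg).\label{memory}
\end{align}
For \eqref{bilinear} we used the bound $M(\si)\le\sup_s[v(s)]_\si$, whose
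right side does not depend on $t$. For \eqref{memory} we used that $M(\si)$ is
at most the expression in parentheses, because $(t-\ell,t)$ meets $(0,R)$ only
if $\ell>t-R$. Both estimates remain true with $B(w,v)$ on the left.

The rest of this section is the proof of Theorem \ref{thm.wp}, with
$\e=(16C_B)^{-1}$.

\subsection{Existence and uniqueness}\label{sub.exist}

Let $\Phi(u)$ denote the right side of the equation for $u$ in \eqref{mild}.
We have
\[
\Phi(v)-\Phi(w)=B(v-w,v+U)+B(w+U,v-w).
\]
If $\|v\|_{X_\I},\|w\|_{X_\I}\le3\e$, then \eqref{bilinear} gives, for every
$q$,
\begin{equation}\label{contract}
\|\Phi(v)-\Phi(w)\|_{X_q}\le8\e C_B\|v-w\|_{X_q}=\tfrac12\|v-w\|_{X_q}.
\end{equation}
Put $v_0=0$ and $v_{n+1}=\Phi(v_n)$, so that $v_1=e^{t\Delta}u_0$. By
\eqref{heat} and \eqref{contract} with $q=\I$ and $w=0$, induction shows that
$\|v_n\|_{X_\I}\le2\e$ for all $n$. The same two estimates then give
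$\|v_{n+1}-v_n\|_{X_q}\le2^{-n}\|u_0\|_{3,q}$. Thus $v_n$ converges in $X_q$
and in $X_\I$ to a mild solution $u$, and
\begin{equation}\label{envelope}
\|u\|_{X_\I}\le2\e,\qquad\|u\|_{X_q}\le2\|u_0\|_{3,q}.
\end{equation}

Suppose $v$ is a mild solution with $\|v(t)\|_{3,\I}\le3\e$ on $[0,T]$. The
values of $\Phi(v)$ on $[0,T]$ depend only on those of $v$ on $[0,T]$. So
\eqref{contract}, applied in $X_\I$ to $u\chi_{[0,T]}$ and $v\chi_{[0,T]}$,
shows that $v=u$ on $[0,T]$. This is the first uniqueness claim.

If $q<\I$ and $v\in C([0,\I);L^{3,q})$ is a mild solution, then
$\|v(t)\|_{3,\I}$ is continuous and initially at most $\e$. It never reaches
$3\e$: at the first such time $T$ we would have $v(T)=u(T)$, contradicting
\eqref{envelope}. Hence $v=u$.

\subsection{Continuity in time}

Let $v,w\in X_\I$. By \eqref{product},
$[(v\otimes w)(s)]_1\le3\|v\|_{X_\I}\|w\|_{X_\I}$ for all $s$. For
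$0\le t<t+h\le T$, \eqref{basic} therefore gives
\[
[B(v,w)(t+h)-B(v,w)(t)]_1\le3\|v\|_{X_\I}\|w\|_{X_\I}
\int_0^T\|K(\cdot,\tau)-K(\cdot,\tau-h)\|_{L^1}\,d\tau .
\]
The right side tends to zero with $h$, because
$K\in L^1(\R^3\times(-\I,T))$ and translation is continuous in $L^1$. Also,
$u_0\in L^{3,\I}\subset L^2+L^4$, and the heat semigroup is strongly
continuous on $L^2$ and $L^4$. By the last inequality in \eqref{basic},
$e^{t\Delta}u_0$ is continuous on $[0,\I)$ in the norm $[\,\cdot\,]_1$. The
same is then true of $u$, and the middle inequality in \eqref{basic} yields
\begin{equation}\label{pointwise}
\lim_{t\to t_0}[u(t)-u(t_0)]_r=0\qquad\text{for all }r>0,\ t_0\ge0 .
\end{equation}
These functions of $r$ are bounded by $2\sup_t[u(t)]_r$, which lies in
$L^q(dr/r)$ by \eqref{envelope}. For $q<\I$, dominated convergence gives
$u\in C([0,\I);L^{3,q})$. This completes the proof of (a).

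\subsection{Continuity when \texorpdfstring{$q=\I$}{q is infinite}}

By \eqref{pointwise}, $u(t)\to u_0$ in $L^1_{\mathrm{loc}}$ as $t\to0^+$. Since
$u$ is bounded in $L^{3,\I}$ and $C_c^\I$ is dense in $L^{3/2,1}$, the
convergence also holds weakly-$*$.

Let $Y=X_\I\cap C((0,\I);L^{3,\I})$, a closed subspace of $X_\I$, and suppose
$U\in Y$. The heat kernel is continuous from $(0,\I)$ into $L^1$, so
$e^{t\Delta}u_0\in Y$. It is enough to show that $B$ maps $Y\times Y$ into $Y$,
for then every $v_n$ lies in $Y$, and so does $u$.

Take $v,w$ in the unit ball of $Y$. For $h>0$ write $v^h(s)=v(s-h)$,
$w^h(s)=w(s-h)$ and
$g_h(s)=\|(v-v^h)(s)\|_{3,\I}+\|(w-w^h)(s)\|_{3,\I}$. Then
\[
B(v,w)(t)-B(v,w)(t-h)=B(v-v^h,w)(t)+B(v^h,w-w^h)(t).
\]
For $0<2R\le t\le T$, \eqref{memory} bounds the $L^{3,\I}$ norm of this
difference by
\[
C_B\bigg(\sup_{R\le s\le T}g_h(s)+\frac1R\int_0^Rg_h(s)\,ds\bigg).
\]
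This bound is independent of $t$. It tends to zero with $h$, because
$g_h\le4$ and $g_h\to0$ locally uniformly on $(0,\I)$. Hence $B(v,w)\in Y$,
and Theorem \ref{thm.wp} is proved. \qed

\section{Asymptotic stability and its failure}\label{sec.as}

Both remaining theorems come from comparing $u$ with the heat flow. By
\eqref{basic}, $\|e^{t\Delta}u_0\|_{3,\I}$ is nonincreasing in $t$. Let $H$ be
its limit as $t\to\I$.

\begin{proposition}\label{prop.limsup}
The solution of Theorem \ref{thm.wp} satisfies
\[
D:=\limsup_{t\to\I}\|u(t)-e^{t\Delta}u_0\|_{3,\I}\le\frac H3 .
\]
\end{proposition}

\begin{proof}
We have $u-e^{t\Delta}u_0=B(u,u+U)+B(U,u)$ and
$\|u+U\|_{X_\I}+\|U\|_{X_\I}\le4\e$. Apply \eqref{memory} with $v=u$ to both
terms, let $t\to\I$, and then let $R\to\I$. The result is
\[
D\le4\e C_B\limsup_{t\to\I}\|u(t)\|_{3,\I}\le\tfrac14(H+D).
\]
Since $D$ is finite, the claim follows.
\end{proof}

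\begin{proof}[Proof of Theorem \ref{thm.as}]
The datum $u_0$ lies in the $L^{3,\I}$ closure of $C_c^\I$. For $q=\I$ this is
assumed, and for $q<\I$ it follows from density and \eqref{embed}. For any
$\varphi\in C_c^\I$, \eqref{basic} gives
\[
\|e^{t\Delta}u_0\|_{3,\I}\le\|u_0-\varphi\|_{3,\I}+\|e^{t\Delta}\varphi\|_{L^3},
\]
and $\|e^{t\Delta}\varphi\|_{L^3}\lesssim t^{-1}\|\varphi\|_{L^1}\to0$. Hence
$H=0$, and Proposition \ref{prop.limsup} shows that $\|u(t)\|_{3,\I}\to0$.
This settles the case $q=\I$.

Let $q<\I$. We have just seen that $[u(t)]_r\to0$ for every $r$. By
\eqref{envelope}, the majorant $\sup_t[u(t)]_r$ lies in $L^q(dr/r)$. Dominated
convergence gives
\[
\|u(t)\|_{3,q}^q=\int_0^\I[u(t)]_r^q\,\frac{dr}r\longrightarrow0
\qquad\text{as }t\to\I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.no}]
For small $\delta>0$ let $u_0=\delta|x|^{-2}(-x_2,x_1,0)$. This field is the
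curl of $(0,0,-\delta\log|x|)$, so it is divergence free, and
$\|u_0\|_{3,\I}\lesssim\delta$. It is homogeneous of degree $-1$, whence
\[
(e^{t\Delta}u_0)(x)=t^{-1/2}(e^{\Delta}u_0)(t^{-1/2}x).
\]
Because $[\lambda f(\lambda\,\cdot)]_r=[f]_{\lambda r}$, the norm
$\|e^{t\Delta}u_0\|_{3,\I}$ equals $H$ for all $t>0$. We have $H>0$, since
$e^{t\Delta}u_0\to u_0\ne0$ in $L^1_{\mathrm{loc}}$ as $t\to0^+$. Proposition
\ref{prop.limsup} now gives
\[
\liminf_{t\to\I}\|u(t)\|_{3,\I}\ge H-D\ge\tfrac23H>0.\qedhere
\]
\end{proof}

\end{document}
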